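\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Sc}{\mathcal{S}}

\title{A direct proof of the affine restriction theorem\\ for conical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short, self-contained proof is given of Hickman's uniform Fourier restriction estimate for cones over convex plane curves, in the full range of exponents. No restriction theorem for curves is used, and neither are Lorentz spaces or fractional integration. A measure-preserving map from the cone to the plane reduces matters to the Hausdorff--Young inequality, a beta integral and the area of a parallelogram. An appendix shows that the theorem implies the endpoint estimate for cones of type $k$.
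\end{abstract}

\paragraph{0. Introduction.} In \cite{Hickman} Hickman extended Barcel\'o's sharp restriction theorem for the circular cone \cite{Barcelo} to the cone over any smooth closed convex curve. To describe the result, let $\Omega \subset \widehat{\R}^2$ be a compact convex set with smooth boundary $\Sigma$ and with $0$ in its interior. Let $\phi$ be the function which is homogeneous of degree $1$ and equal to $1$ on $\Sigma$. The cone is the graph of $\phi$, and it carries the measure $w^{1/3}\,\ud\xi/\phi$, where the weight $w$ records the curvature of $\Sigma$. The theorem asserts that restriction to this cone is bounded from $L^p$ to $L^{p'/3}$ for $1 \leq p < 4/3$, with a constant independent of $\Sigma$.

The proof in \cite{Hickman} follows the slicing method of Nicola \cite{Nicola}. Sj\"olin's affine restriction theorem for convex curves \cite{Sjolin} is applied on each horizontal slice. The slices are then recombined using the Lorentz space forms of the Hausdorff--Young and H\"older inequalities, together with a lemma on interchanging mixed norms, which is proved by vector-valued real interpolation. All of the curvature analysis lies inside Sj\"olin's theorem.

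Here the cone is treated in one step, and none of these four results is needed. Over an arc $\gamma(t) = (t,f(t))$ of $\Sigma$, with $f$ convex, the point $s(\gamma(t),1)$ of the cone is sent to the rescaled tangent vector
\begin{equation*}
z = \sqrt{2s}\, f''(t)^{-1/3}\, \gamma'(t) \in \R^2.
\end{equation*}
This map carries the weighted measure to planar Lebesgue measure. Moreover, $|\det(z_1,z_2)|$ serves as a Jacobian for the addition of two points of the cone, even though addition maps four dimensions to three. The problem is thereby reduced to a bound for the determinant of two vectors in the plane, in which $\Sigma$ no longer appears. This accounts for the uniformity of the constant.

The outline of the argument is classical. Squaring the extension operator and applying the Hausdorff--Young inequality goes back to Fefferman \cite{Fefferman}, Carleson and Sj\"olin \cite{CS} and Zygmund \cite{Zygmund}. Closest in spirit is the work of Oberlin, who simplified the proof of Sj\"olin's theorem by means of a convolution inequality for characteristic functions \cite{Oberlin2001} and developed that method in \cite{Oberlin2002}. The latter paper and \cite{DG} also treat non-degenerate cones. For the parabola, $z$ inverts the familiar quadratic parametrisation of the light cone, and Lemma \ref{sum} below corresponds to the known formula for the self-convolution of the invariant measure (see Foschi \cite{Foschi}). Lemma \ref{det} is, in the variable $z$, an elementary case of Gressman's determinant inequalities \cite{Gressman}. What appears to be new is the use of $z$ on an arbitrary convex cone to link these two facts.

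The next section states and proves the theorem, quoting only the Hausdorff--Young inequality from Fourier analysis. The appendix, on which the proof does not depend, concerns cones of finite type. The separate results of \cite{Hickman} on higher dimensions and on the optimality of the weight are not revisited.

\paragraph{1. The weighted restriction theorem.} With subscripts on $\phi$ denoting partial derivatives, put
\begin{equation*}
w := \phi\,\big(\phi_{11}\phi_2^2 - 2\phi_{12}\phi_1\phi_2 + \phi_{22}\phi_1^2\big).
\end{equation*}
This function is homogeneous of degree $0$ and equals $\kappa|\nabla\phi|^3$ on $\Sigma$, where $\kappa \geq 0$ is the curvature.\footnote{The matrix used to define $w$ in the arXiv version of \cite{Hickman} is misprinted: it should be the adjugate of the Hessian of $\phi$. The identity $w = \kappa|\nabla\phi|^3$, which is stated and used there, determines the intended weight.}

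\begin{prop}[{\cite[Proposition 1]{Hickman}}]\label{main} Let $1 \leq p < 4/3$ and $q = p'/3$. There is a constant $C_p$, depending only on $p$, such that
\begin{equation}\label{goal}
\bigg(\int_{\widehat{\R}^2} |\hat{F}(\xi, \phi(\xi))|^q\, w(\xi)^{1/3} \,\frac{\ud \xi}{\phi(\xi)}\bigg)^{1/q} \leq C_p \|F\|_{L^p(\R^3)}
\end{equation}
for every $\Sigma$ as above and every $F \in \Sc(\R^3)$.
\end{prop}

The proof is preceded by a choice of coordinates and two lemmas. The notation $\lesssim_p$ indicates an inequality up to a constant depending only on $p$.

The curve $\Sigma$ consists of a lower and an upper graph over an open interval $I$, together with two vertical segments, which may be points. The segments contribute nothing to \eqref{goal}, and the reflection $\xi \mapsto -\xi$ exchanges the roles of the graphs. It therefore suffices to consider $\xi = s\gamma(t)$, where $s > 0$, $t \in I$ and $\gamma(t) = (t,f(t))$ with $f$ smooth and convex. Differentiating $\phi(\gamma(t)) = 1$ twice gives $\phi_1 = -\phi_2 f'$ and $w = |\phi_2|^3 f''$ along $\gamma$. Euler's identity then reads $\phi_2\,(f - tf') = 1$, so that $\ud\xi = s|\phi_2|^{-1}\,\ud s\,\ud t$. Hence the measure in \eqref{goal} is
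\begin{equation*}
\ud\mu := f''(t)^{1/3}\,\ud s\,\ud t \qquad \textrm{on} \quad X := \{(s,t) \in (0,\infty) \times I : f''(t) > 0\}.
\end{equation*}
For $x = (s,t) \in X$ define
\begin{equation*}
P(x) := s(\gamma(t),1), \qquad a(x) := \sqrt{2s}\,f''(t)^{-1/3}, \qquad z(x) := a(x)\,(1,f'(t)),
\end{equation*}
and let $D(x_1,x_2) := |\det(z(x_1),z(x_2))|$.

\begin{lemma}\label{sum} For every Borel function $G \geq 0$ on $\widehat{\R}^3$,
\begin{equation*}
\iint_{X \times X} G\big(P(x_1)+P(x_2)\big)\,D(x_1,x_2)\,\ud\mu(x_1)\,\ud\mu(x_2) \leq 4\pi \int_{\widehat{\R}^3} G.
\end{equation*}
\end{lemma}

\begin{proof} The powers of $f''$ cancel, leaving
\begin{equation*}
D\,\ud\mu\,\ud\mu = 2\sqrt{s_1s_2}\,|f'(t_1)-f'(t_2)|\,\ud t_1\ud t_2\,\ud s_1\ud s_2.
\end{equation*}
For fixed $s_1,s_2$, the map $(t_1,t_2) \mapsto \eta := s_1\gamma(t_1)+s_2\gamma(t_2)$ on $I^2$ has Jacobian $s_1s_2|f'(t_1)-f'(t_2)|$. It is injective on each of the two sets where $f'(t_1)-f'(t_2)$ has a fixed strict sign. Indeed, along a line $\eta_1 = \mathrm{const}$ the coordinate $\eta_2$ is a convex function of $t_1$, with derivative $s_1(f'(t_1)-f'(t_2))$. The integral is therefore at most
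\begin{equation*}
4\int_0^\infty\!\!\int_0^\infty\!\!\int_{\widehat{\R}^2} G(\eta,s_1+s_2)\,\ud\eta\,\frac{\ud s_1\ud s_2}{\sqrt{s_1s_2}}.
\end{equation*}
This equals $4\pi\int G$, because $\int_0^h (s(h-s))^{-1/2}\,\ud s = \pi$ for every $h>0$.
\end{proof}

\begin{lemma}\label{det} If $0<\alpha<1$ and $A \subseteq X$ has finite measure, then
\begin{equation*}
\iint_{A \times A} D^{-\alpha}\,\ud\mu\,\ud\mu \leq \frac{4^{\alpha}}{1-\alpha}\,\mu(A)^{2-\alpha}.
\end{equation*}
\end{lemma}

\begin{proof} The map $z$ is injective on $X$: its slope $f'(t)$ determines $t$, and then $a$ determines $s$. Its Jacobian is $a\,(\partial_s a)\,f'' = (f'')^{1/3}$. Thus $\mu(B)$ is the area of $z(B)$ for every Borel set $B \subseteq X$.

Fix $x_1$. If $a(x_2) \leq a(x_1)$ and $D(x_1,x_2) \leq \epsilon$, then $z(x_2)$ lies in
\begin{equation*}
\big\{ v \in \R^2 : 0 < v_1 \leq a(x_1),\ |v_2 - f'(t_1)v_1| \leq \epsilon/a(x_1) \big\},
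\end{equation*}
a parallelogram of area $2\epsilon$. By the symmetry between $x_1$ and $x_2$, the part of $A \times A$ where $D \leq \epsilon$ has measure at most $4\epsilon\mu(A)$. Consequently, the integral is at most
\begin{equation*}
\alpha\int_0^\infty \epsilon^{-\alpha-1}\min\{4\epsilon\mu(A),\,\mu(A)^2\}\,\ud\epsilon = \frac{4^{\alpha}}{1-\alpha}\,\mu(A)^{2-\alpha}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof (of Proposition \ref{main})] The case $p=1$ is trivial, so let $1<p<4/3$. Write $RF := \hat{F}\circ P$. The aim is to show $\|RF\|_{L^q(\mu)} \lesssim_p \|F\|_p$.

Suppose that $|u| \leq \chi_A$ with $\mu(A)<\infty$, and let
\begin{equation*}
Eu(y) := \int_X e^{-2\pi i y\cdot P(x)}u(x)\,\ud\mu(x).
\end{equation*}
Set $r := p'/2 > 2$, so that $\alpha := r'/r < 1$ and $(2-\alpha)/r' = 2 - 3/r = 2/q'$. For $H \in \Sc(\R^3)$, H\"older's inequality and the two lemmas give
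\begin{align*}
\bigg|\int_{\R^3} (Eu)^2H\bigg| &\leq \iint_{A\times A} \big|\hat{H}\big(P(x_1)+P(x_2)\big)\big|\,\ud\mu\,\ud\mu \\
&\leq \bigg(\iint \big|\hat{H}\big(P(x_1)+P(x_2)\big)\big|^r D\,\ud\mu\,\ud\mu\bigg)^{1/r}\bigg(\iint_{A\times A} D^{-\alpha}\,\ud\mu\,\ud\mu\bigg)^{1/r'} \\
&\lesssim_p \|\hat{H}\|_r\,\mu(A)^{2/q'}.
\end{align*}
The Hausdorff--Young inequality states that $\|\hat{H}\|_r \leq \|H\|_{r'}$ for $r \geq 2$. By duality, therefore,
\begin{equation*}
\|Eu\|_{p'} = \|(Eu)^2\|_r^{1/2} \lesssim_p \mu(A)^{1/q'}.
\end{equation*}
Given $F \in L^1\cap L^p$ and $\lambda>0$, let $A$ be any subset of $\{|RF|>\lambda\}$ of finite measure and take $u = \chi_A\overline{RF}/|RF|$. Then
\begin{equation*}
\lambda\mu(A) \leq \int_X RF\cdot u\,\ud\mu = \int_{\R^3} F\cdot Eu \lesssim_p \|F\|_p\,\mu(A)^{1/q'}.
\end{equation*}
Since $\mu$ is $\sigma$-finite, it follows that
\begin{equation}\label{weak}
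\mu\{|RF|>\lambda\} \lesssim_p \big(\|F\|_p/\lambda\big)^{q} \qquad \textrm{for all $1<p<4/3$, $q = p'/3$.}
\end{equation}

The strong-type bound now follows from the Marcinkiewicz interpolation theorem. The standard argument is brief in this case, and is included to make the uniformity evident. Let $p_1$ be the midpoint of $p$ and $4/3$, and let $q_1 := p_1'/3 > p_1$. Normalise $\|F\|_p = 1$ and, for $h>0$, put
\begin{equation*}
F_h := F\chi_{\{|F|\leq h\}}, \qquad N(h) := h^{p-p_1}\|F_h\|_{p_1}^{p_1}, \qquad \lambda := h^{1-p}.
\end{equation*}
Then $N(h) \leq 1$ and, by Fubini's theorem, $\int_0^\infty N(h)\,\ud h/h = 1/(p_1-p)$. Also $|R(F-F_h)| \leq \|F-F_h\|_1 \leq \lambda$. Applying \eqref{weak} to $F_h$ with the exponents $(p_1,q_1)$ gives
\begin{equation*}
\lambda^q\mu\{|RF|>2\lambda\} \lesssim_p \lambda^{q-q_1}\|F_h\|_{p_1}^{q_1} = N(h)^{q_1/p_1} \leq N(h),
\end{equation*}
where the equality uses $(p-1)q = p/3 = pq_1/p_1'$. Integration against $\ud\lambda/\lambda$, which corresponds to $(p-1)\,\ud h/h$, yields $\|RF\|_{L^q(\mu)}^q \lesssim_p 1$.
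\end{proof}

\begin{remark}
\begin{itemize}
\item[a)] Convexity enters only through the monotonicity of $f'$. Flat points and line segments in $\Sigma$ need no special treatment.
\item[b)] The condition $p<4/3$ is exactly the condition $\alpha<1$ in Lemma \ref{det}. The passage from a curve to a cone, which requires the Lorentz space arguments in \cite{Hickman, Nicola}, costs only the beta integral in Lemma \ref{sum}.
\end{itemize}
\end{remark}

\paragraph{2. Appendix: Cones of type $k$.} Suppose that $\Sigma$ has order of contact at most $k$ with each of its tangent lines, where $k \geq 3$. Let $S$ be the part of the cone where $1 \leq \phi \leq 2$, with surface measure $\sigma$. In \cite{Hickman} the $L^p - L^q$ estimate for $S$ on the line $q = p'/(k+1)$ is deduced from Proposition \ref{main} when $p < \tfrac{k+2}{k+1}$. The endpoint, and a Lorentz space refinement, are obtained there by a second slicing argument based on Sogge's theorem for degenerate curves \cite{Sogge}; see also \cite{Buschenhenke, Nicola}. In fact, the endpoint also follows directly from the weighted estimate, as does the refinement for $p<4/3$.

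\begin{cor} If $1<p<4/3$ and $q = p'/(k+1)$, then
\begin{equation*}
\|\hat{F}|_S\|_{L^{q,p}(S,\sigma)} \leq C_{p,S}\|F\|_{L^p(\R^3)} \qquad \textrm{for all $F \in \Sc(\R^3)$.}
\end{equation*}
In particular, the $L^p - L^q$ estimate holds for $1 < p \leq \tfrac{k+2}{k+1}$, endpoint included.
\end{cor}

\begin{proof} The curvature of $\Sigma$ has finitely many zeros, each of order at most $k-2$. Hence the part of $S$ where $w \leq \delta$ has measure $O(\delta^{1/(k-2)})$. On the rest of $S$, the measure $\sigma$ is at most a constant multiple of $\delta^{-1/3}w^{1/3}\,\ud\xi/\phi$. If $\|F\|_p = 1$, then \eqref{goal} and Chebyshev's inequality give
\begin{equation*}
\sigma\{|\hat{F}|>\lambda\} \leq C_{p,S}\big(\delta^{1/(k-2)} + \delta^{-1/3}\lambda^{-p'/3}\big).
\end{equation*}
For $\delta = \lambda^{-(k-2)q}$ both terms in the bracket equal $\lambda^{-q}$. Thus restriction to $S$ is of weak type $(p,q)$ for every $1<p<4/3$.

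By the general Marcinkiewicz theorem \cite[Theorem 5.3.2]{BL}, a linear operator of weak types $(p_0,q_0)$ and $(p_1,q_1)$, with $p_0 \neq p_1$ and $q_0 \neq q_1$ in $(0,\infty)$, maps $L^p$ to $L^{q,p}$ whenever $(1/p,1/q)$ lies on the open segment between $(1/p_0,1/q_0)$ and $(1/p_1,1/q_1)$. This proves the first claim. For the second, note that $\tfrac{k+2}{k+1} < \tfrac43$, and that $p \leq \tfrac{k+2}{k+1}$ is equivalent to $p \leq q$, in which case $L^{q,p}$ embeds in $L^q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barcelo} B. Barcel\'o Taberner, \emph{On the restriction of the Fourier transform to a conical surface}, Trans. Amer. Math. Soc. \textbf{292} (1985), 321--333.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{Buschenhenke} S. Buschenhenke, \emph{A sharp $L^p$-$L^q$ Fourier restriction theorem for a conical surface of finite type}, arXiv:1208.5876.

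\bibitem{CS} L. Carleson and P. Sj\"olin, \emph{Oscillatory integrals and a multiplier problem for the disc}, Studia Math. \textbf{44} (1972), 287--299.

\bibitem{DG} S. W. Drury and K. Guo, \emph{Some remarks on the restriction of the Fourier transform to surfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{113} (1993), 153--159.

\bibitem{Fefferman} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. \textbf{124} (1970), 9--36.

\bibitem{Foschi} D. Foschi, \emph{Maximizers for the Strichartz inequality}, J. Eur. Math. Soc. \textbf{9} (2007), 739--774.

\bibitem{Gressman} P. T. Gressman, \emph{On multilinear determinant functionals}, arXiv:0911.1283.

\bibitem{Hickman} J. Hickman, \emph{An affine Fourier restriction theorem for conical surfaces}, arXiv:1307.3735.

\bibitem{Nicola} F. Nicola, \emph{Slicing surfaces and the Fourier restriction conjecture}, Proc. Edinb. Math. Soc. \textbf{52} (2009), 515--527.

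\bibitem{Oberlin2001} D. M. Oberlin, \emph{Fourier restriction for affine arclength measures in the plane}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3303--3305.

\bibitem{Oberlin2002} D. M. Oberlin, \emph{Some convolution inequalities and their applications}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2541--2556.

\bibitem{Sjolin} P. Sj\"olin, \emph{Fourier multipliers and estimates of the Fourier transform of measures carried by smooth curves in $\R^2$}, Studia Math. \textbf{51} (1974), 169--182.

\bibitem{Sogge} C. D. Sogge, \emph{A sharp restriction theorem for degenerate curves in $\R^2$}, Amer. J. Math. \textbf{109} (1987), 223--228.

\bibitem{Zygmund} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
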